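\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_k}

\begin{document}

\title{{\bf Regular Oscillations and a Length-Independent Lower Bound on the
Quantum Conductance of the Infinite-Horizon Lorentz Gas}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An antidot lattice with small antidots is crossed by empty corridors, which make
the classical diffusion anomalous. We study their effect on the conductance $g$,
starting from the exact wave equation. We prove that with reflectionless or
soft-edged contacts the energy-averaged conductance stays above a constant times
$\sqrt k$, however long the sample is. For reflectionless contacts and all but
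countably many radii, the constant is at least proportional to the square root
of the classical superdiffusion coefficient. For ordinary lead wires attached to
a corridor of length $W$ we prove $g\gtrsim k^{5/6}W^{-2/3}$ in the range
$k^{1/2}\lesssim W\lesssim k^{5/4}$, in contrast with the classical scale $k/W$.
For a sample between planar electrodes we also obtain the corridor part of the
conductance correlation function in closed form. It grows like $k$, is not
Lorentzian, and is present exactly when the corridors are open.
\end{abstract}

A two-dimensional electron gas pierced by a regular array of depleted discs, an
{\it antidot lattice}~\cite{rf:Weiss}, is a Lorentz gas small enough for the
electrons to stay coherent. It is a natural place to ask how classical diffusion
shows up in quantum transport.

We consider hard discs of radius $R<L/2$ centred on a hexagonal lattice $\Lambda$
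of spacing $L$. We put $L=1$ and take $(1,0)\in\Lambda$. The unit cell has area
$A=\sqrt3/2$, of which $A_0=A-\pi R^2$ is free. Parallel to each primitive
vector $u\in\Lambda$ run empty corridors of width $d_u=\max(A/|u|-2R,0)$. They
fill the fraction $\phi_v=|u|d_u/A$ of the plane, where $v$ stands for any
positive integer multiple of $u$. Corridors exist if and only if
$R<R_c=\sqrt3/4$. In that case the displacement $x(t)$ of a classical particle of
unit speed, divided by $\sqrt{t\ln t}$, becomes Gaussian with
variance~\cite{rf:Bleher}
\begin{equation}
{\cal D}=\frac1{4\pi A_0}\sum_u|u|\,d_u^2 .
\label{eqn:D}
\end{equation}
Sums over $u$ always run over all primitive vectors. According to L\'evy-walk
arguments and simulations, the classical transmission through a length $W$ falls
like $1/W$ up to logarithms~\cite{rf:Larralde}.

Kawabata~\cite{rf:Kawabata} derived semiclassically a conductance correlation
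function proportional to $1/[1+(l_0\Delta k)^2]$, with a height independent of
the wave number $k$. From the simulated dwelling length $l_0$ he inferred regular
oscillations for $R\ll R_c$. Periodic-orbit theory describes oscillations in
antidot lattices~\cite{rf:Richter} and assigns especially large spectral
oscillations to corridors, whose edges require diffractive
corrections~\cite{rf:Berry}. For long periodic samples with {\it normal}
diffusion coefficient $D$, Faure~\cite{rf:Faure} argued that about $\sqrt{Dk}$
Bloch waves propagate. Numerical work supports this law and a corresponding
saturation of the conductance~\cite{rf:Barra}. The case with corridors is listed
as open in ref.~\cite{rf:Zuniga}, and we know of no earlier proof, for the
Lorentz gas, of a length-independent lower bound that grows with $k$.

In this paper we prove such a bound, with Faure's exponent and with ${\cal D}$ in
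the place of $D$ (Theorems 2 and 3). It comes from a regular oscillation, whose
correlation function we determine first (Theorem 1). We then treat ordinary lead
wires by a separate argument (Theorem 4). No diagonal approximation or
random-matrix hypothesis is used.

Let $H=-\nabla^2$ with Dirichlet conditions, and let $k^2$ be the Fermi energy.
In units of $e^2/\pi\hbar$ the Landauer conductance is
\begin{equation}
g=\sum_{m,m'}|t_{m',m}|^2 .
\label{eqn:Landauer}
\end{equation}
If the reservoirs cover parts of the lattice, we describe them in the wide-band
limit by coupling profiles $\gamma_L,\gamma_R\ge0$. The same conductance then
reads~\cite{rf:Caroli}
\begin{equation}
g=4\Tr(\Gamma_LG\,\Gamma_RG^\dagger),\qquad
G=(H-k^2-i\Gamma_L-i\Gamma_R)^{-1},
\label{eqn:Caroli}
\end{equation}
with $\Gamma_{L,R}=2k\gamma_{L,R}$. We put $\gamma=\gamma_L+\gamma_R$. The energy
average is
\[
\av F=\frac1K\int w(k/K)F(k)\,dk ,
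\]
where $w\ge0$ is any fixed smooth function of integral one supported in $[1,2]$.
Throughout, $K$ is large, and $c,C$ are positive constants independent of $K$ and
$W$. Scalar products $(\cdot,\cdot)$ are antilinear in the first entry.

Instead of a semiclassical sum over paths we use the exact traces
\begin{equation}
T_v[f]=\int_{\rm cell}f(\sqrt H)(z+v,z)\,dz
=\overline{e^{ip\cdot v}\sum_jf(k_j(p))},\qquad v\in\Lambda .
\label{eqn:T}
\end{equation}
Here $k_j(p)^2$ are the eigenvalues of the Bloch operator
$H(p)=(-i\nabla+p)^2$, and the bar is the average over $p$. Only $O(1+k^2)$ of
the $k_j(p)$ lie below $k$. Hence
\begin{equation}
T_v[f]=O(K^2)\quad\mbox{if}\quad |f(k)|\le(1+k/K)^{-3}.
\label{eqn:trivial}
\end{equation}
We need the test functions $f_s(k)=a(k/K)e^{-iks}$, with
$a\in C_c^\infty(0,\infty)$. Write $f_s$ as a superposition of $\cos tk$. The
weight oscillates with frequency of order $K$ and is negligible away from
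$t=\pm s$. Thus $T_v[f_s]$ depends, up to $O(K^{-\infty})$, only on the
distribution ${\cal T}_v(t)=T_v[\cos tk]$ near $\pm s$, and is $O(K^{-\infty})$
if ${\cal T}_v$ is smooth there. This applies when $|s|<|v|$, because waves
travel at unit speed and so ${\cal T}_v(t)=0$ for $|t|<|v|$.

\begin{lemma}
Let $v\in\Lambda$, $v\ne0$.

{\rm(i)} For every $R$ and for $s=|v|$,
\begin{equation}
T_v[f_s]=\frac{A\phi_v\,e^{-i\pi/4}}{(2\pi)^{3/2}|v|^{1/2}}
\int a(k/K)\sqrt k\,dk+o(K^{3/2}).
\label{eqn:lemma}
\end{equation}

{\rm(ii)} For $R$ outside a fixed countable set, $T_v[f_s]=O(K^{-\infty})$
whenever $s$ is an integer combination of square roots of positive integers and
is not an integer multiple of $|v|$.
\end{lemma}

\begin{proof}
(i) For $\re\zeta>0$ define the analytic function
\[
F(\zeta)=\frac{4\pi\zeta}A\,e^{s^2/4\zeta}\,T_v[e^{-\zeta k^2}] .
\]
For real $\zeta$, the Feynman--Kac formula shows that $F$ is the probability that
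a Brownian bridge of duration $\zeta$ from $z$ to $z+v$ avoids the discs,
averaged over $z$ in the whole cell. As $\zeta\downarrow0$ the bridge
concentrates on the straight segment, so $F(\zeta)\to\phi_v$.

For complex $\zeta$ we use complex quasi-momenta, as in ref.~\cite{rf:Thomas}.
The function $\Tr e^{-\zeta H(p)}$ is entire and periodic in $p$. Shifting $p$ to
$p+iv/2\zeta$ in eq.~(\ref{eqn:T}) gives
\[
F(\zeta)=\frac{4\pi\zeta}A\;\overline{e^{ip\cdot v}\Tr e^{-X}},\qquad
X=\zeta H(p)+iv\cdot(-i\nabla+p).
\]
The last term of $X$ is anti-Hermitian. By Schur triangularization the
eigenvalues of $X$ are $(e_j,Xe_j)$ for an orthonormal system $e_j$. Lidskii's
theorem and Jensen's inequality then give
\[
|\Tr e^{-X}|\le\sum_je^{-\re\zeta\,(e_j,H(p)e_j)}\le\Tr e^{-\re\zeta\,H(p)} .
\]
The Dirichlet heat kernel is below the free one, so the $p$-average of the right
side is at most $A/(4\pi\re\zeta)$. Therefore $|F(\zeta)|\le|\zeta|/\re\zeta$.
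By Vitali's theorem, $F_K(\zeta)=F(\zeta/K)-\phi_v$ tends to zero locally
uniformly in the half-plane. On bounded sets $|F_K|\le C/\re\zeta$. Hence its
second primitive, based at $\zeta=1$, tends to zero uniformly on bounded sets,
right up to the imaginary axis.

By Fourier inversion in $k^2$ we have
$f_s(k)=\int h(\xi)e^{-\zeta k^2}d\xi$, where
\[
\zeta=\frac{K^{-1}+i\xi}K,\qquad
h(\xi)=\frac K\pi\int a(\kappa)\,\kappa\,e^{\kappa^2}
e^{iK(\xi\kappa^2-s\kappa)}d\kappa .
\]
Outside a compact interval of positive $\xi$ the phase has no stationary point,
and $h$ decays faster than any power of $K(1+|\xi|)$. This region is negligible
since $T_v[e^{-\zeta k^2}]=O(K^2)$. On compact intervals of positive $\xi$,
stationary phase shows that $h$ equals $K^{1/2}e^{-iKs^2/4\xi}$ times a function
bounded with all its derivatives. Likewise $\zeta^{-1}e^{-s^2/4\zeta}$ equals
$Ke^{iKs^2/4\xi}$ times such a function. The rapid phases cancel. Let $T^0_v$ be
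the trace without discs, for which $F=1$. Then
\[
T_v[f_s]-\phi_vT_v^0[f_s]
=K^{3/2}\int B_K(\xi)\,F_K(K^{-1}+i\xi)\,d\xi+O(K^{-\infty}),
\]
where the $B_K$ have a fixed compact support and bounded derivatives. Two
integrations by parts show that this is $o(K^{3/2})$. Finally
$T^0_v[f]=(A/2\pi)\int f(k)J_0(k|v|)k\,dk$, and the asymptotic form of $J_0$
gives eq.~(\ref{eqn:lemma}).

(ii) We use the Poisson relation~\cite{rf:Melrose}: on a flat torus with disjoint
discs removed, $\Tr\cos t\sqrt H$ is smooth except at $0$ and at plus or minus
the lengths of closed billiard orbits, tangencies being allowed.

Consider an orbit that closes modulo $\Lambda$ and has at least one
non-tangential reflection. Its length is a convex function of the points of such
reflections. The reflection law says that the orbit minimizes this function when
each point ranges over its closed disc. Moving a point along the outward normal
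shortens the orbit at a nonzero rate. So, for a given sequence of discs, the
length strictly decreases with $R$ and takes a given value at most once. There
are countably many sequences and countably many $s$. After discarding countably
many $R$, no such orbit has length $|s|$.

For a sublattice $\Lambda'$, the wave trace modulo $\Lambda'$ is a constant times
$\sum_{v'\in\Lambda'}{\cal T}_{v'}$, and the straight closed orbits have lengths
$|v'|$. Choosing $\Lambda'$ without short vectors shows that ${\cal T}_0$ is
smooth at $s$. Choosing it so that its only short vectors are the multiples of
$jv$ shows that ${\cal T}_0+2\sum_{m\ge1}{\cal T}_{mjv}$ is smooth at $s$, for
each $j\ge1$. The terms with $mj|v|>|s|$ vanish near $s$. Downward induction on
$j$ shows that ${\cal T}_v$ is smooth at $s$.
\end{proof}

We apply the lemma first to a sample whose dwelling length is exactly
exponentially distributed. Take $n\times n$ cells, with periodic boundary
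conditions twisted by Aharonov--Bohm phases $p$. Let one electrode cover the
sample from above and the other from below, so that
$\gamma_L=\gamma_R=\gamma/2$ is constant and $l_0=1/2\gamma$. Each level
$\lambda^2$ contributes
\[
\beta(k,\lambda)=\frac{4k^2\gamma^2}{(\lambda^2-k^2)^2+4k^2\gamma^2}
\]
to eq.~(\ref{eqn:Caroli}). Thus $g=\sum_{v\in n\Lambda}g_v(k)e^{-ip\cdot v}$ with
real coefficients $g_v=n^2T_v[\beta(k,\cdot)]$. We put
$\delta g=g-\overline g$ and
\[
C(\Delta k)=\av{\overline{\delta g(k)\,\delta g(k+\Delta k)}}
=\sum_{v\ne0}\av{g_v(k)g_v(k+\Delta k)} .
\]

Let $\beta_0=\gamma^2/[(k-\lambda)^2+\gamma^2]$. For $\lambda=O(K)$ we have
\[
|a(k/K)\beta-a(\lambda/K)\beta_0|\le C\beta_0\min(1,|k-\lambda|/K),
\]
while $\beta=O(K^2/\lambda^4)$ for $\lambda\gg K$ and $k=O(K)$. For $s>0$ it
follows that
\[
\int f_s(k)\beta(k,\lambda)\,dk=\pi\gamma e^{-\gamma s}f_s(\lambda)
+O\!\left(\frac{\ln K}{K(1+\lambda/K)^3}\right).
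\]
By eq.~(\ref{eqn:trivial}) the error contributes only $O(K\ln K)$ to $T_v$.
Equation~(\ref{eqn:lemma}) therefore gives
$\int f_{\pm|v|}\,(g_v-g_v^{\rm reg})\,dk=o(K^{3/2})$ for every $a$, where
\begin{equation}
g_v^{\rm reg}(k)=\frac{n^2A\phi_v}{l_0}\,e^{-|v|/2l_0}
\sqrt{\frac k{8\pi|v|}}\,\cos\Big(k|v|-\frac\pi4\Big).
\label{eqn:greg}
\end{equation}
Taking $a(\kappa)=w(\kappa)\sqrt\kappa$ shows that the cross-correlation of
$g_v^{\rm reg}$ and $g_v-g_v^{\rm reg}$ is $o(K)$. (A fixed shift $\Delta k$
changes this weight by $O(1/K)$, which is harmless because $|g_v|$ is $O(K)$ on
average.) For $v=mnu$ the autocorrelation of $g_v^{\rm reg}$ is
\[
\frac{n^3\av k}{16\pi l_0^2}\,|u|d_u^2\,
\frac{e^{-mn|u|/l_0}\cos(mn|u|\Delta k)}m+o(K).
\]
Summing over $m$ and $u$, we obtain the following result.

\begin{theorem}
Fix $n$, $l_0$, $\Delta k$ and $M$. Split $\delta g$ into the oscillations
(\ref{eqn:greg}) with $0<|v|\le M$ and a remainder. Then
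$C(\Delta k)=\av k\,C_M(\Delta k)+C_{\rm rem}(\Delta k)+o(K)$, where
$C_{\rm rem}$ is the correlation function of the remainder and
\begin{equation}
\lim_{M\to\infty}C_M(\Delta k)=-\frac{n^3}{16\pi l_0^2}
\sum_u|u|d_u^2\,\ln\Big|1-e^{-n|u|(1/l_0-i\Delta k)}\Big| .
\label{eqn:C}
\end{equation}
This part vanishes identically if and only if $R\ge R_c$. For every $R<R_c$ the
variance satisfies $C(0)\ge cK$.
\end{theorem}

When $l_0$ and $1/|\Delta k|$ are large compared with the lengths $n|u|$ of the
open corridors, eq.~(\ref{eqn:C}) reduces to a constant plus
\[
\frac{n^3A_0{\cal D}}{8l_0^2}\,\ln\frac1{1+(l_0\Delta k)^2}.
\]
The central peak is thus the {\it logarithm} of the Lorentzian of
ref.~\cite{rf:Kawabata}, and its weight is set by the superdiffusion coefficient
(\ref{eqn:D}). The amplitudes (\ref{eqn:greg}) agree with the periodic-orbit
prediction~\cite{rf:Berry}. The lemma shows that diffraction at the corridor
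edges does not alter them at leading order.

We now turn to transport along the lattice, and assume $R<R_c$ from here on. Let
the current flow in the $x$ direction, and let the sample be periodic in $y$ with
a width $b$ that is an integer multiple of $\sqrt3$. If the contacts are
reflectionless, that is, if the leads continue the lattice, then
eq.~(\ref{eqn:Landauer}) counts the right-moving Bloch waves, whatever the
length. The allowed $p$ have $p_y\in2\pi{\mathbb Z}/b$ and form circles of total
length $2\pi b/A$. The bar now means the average over these circles. For almost
every $k$ there are $2g$ solutions of $k_j(p)=k$, and we define
\begin{equation}
I_v(k)=\sum_{k_j(p)=k}{\rm sgn}\Big(\frac{\partial k_j}{\partial p_x}\Big)\,
e^{ip\cdot v},\qquad |I_v|\le2g .
\label{eqn:I}
\end{equation}
Although $g$ is not a trace, $I_v$ is determined by one. Changing variables from
$k$ to $p_x$ and integrating by parts gives
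\[
\int f'I_v\,dk=\sum_j\int\frac{\partial f(k_j)}{\partial p_x}e^{ip\cdot v}dp_x
=-iv_x\frac{2\pi b}A\,T_v^b[f].
\]
Here $T^b_v$ is the trace (\ref{eqn:T}) on the cylinder. By the method of images
it is the sum of $T_{v'}$ over $v'\in v+{\mathbb Z}(0,b)$. Fourier coefficients
in $p$ of the level count have been used in a related way to prove band
overlap~\cite{rf:DT}.

Choose $f(k)=-\int_k^\infty f_s$, with $a=w$ and $s\ne0$. Then
$f=(i/s)f_s+O(1/K)$, and both terms vanish for $k>2K$. By
eq.~(\ref{eqn:trivial}),
\begin{equation}
\av{e^{-iks}I_v}=\frac{2\pi b\,v_x}{AsK}\,T_v^b[f_s]+O(1).
\label{eqn:Is}
\end{equation}
For $v=(1,0)$ and $s=1$ the other images are too long to contribute, and
$\phi_v=1-R/R_c$. The lemma gives
\begin{equation}
\av{e^{-ik}I_{(1,0)}}=\frac{b\,e^{-i\pi/4}}{\sqrt{2\pi}}
\Big(1-\frac R{R_c}\Big)\av{\sqrt k}+o(\sqrt K).
\label{eqn:signal}
\end{equation}
Together with $|I_v|\le2g$, this bounds $\av g$ from below by a multiple of
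$\sqrt K$.

To use all corridors at once, we replace $e^{ip\cdot v}$ by a Riesz
product~\cite{rf:Zygmund}. Let $R$ be as in part (ii) of the lemma. Put
$r=A/2R$, so that $\phi_u\ne0$ only for $|u|<r$, and assume $b\ge4r$. For each
square-free integer $q<r^2$ set
\[
P_q(p)=\sum_{|v|^2=q}\alpha_v\sin p\cdot v,\qquad
\alpha_v=\frac{\phi_vv_x}{\sqrt{2\pi|v|^3}},\qquad S=\sum_qP_q^2 .
\]
Choose real trigonometric polynomials $c_q(p)$ with $\sum c_q^2\le1$ and
$\overline{\sum c_qP_q}\ge\frac12\overline{S^{1/2}}$. They exist by approximation
of $P_q/\sqrt S$. The function
\[
\Psi(k,p)=\im\prod_q\Big[1+ic_q(p)\cos\big(k\sqrt q-3\pi/4\big)\Big]
\]
satisfies $|\Psi|\le\sqrt e$. Insert it in eq.~(\ref{eqn:I}) in place of
$e^{ip\cdot v}$, expand, and average each of the finitely many terms by
eq.~(\ref{eqn:Is}).

The nonlinear terms have frequencies $s$ that are signed sums of at least three
distinct $\sqrt q$. These roots are linearly independent over the rationals, and
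$|v|^2$ is an integer. So $s$ is not an integer multiple of any $|v|$, and these
terms are $O(1)$ by part (ii). A linear term has $s=\pm\sqrt q$, which is a
multiple of $|v|$ only if $|v|^2=q$. By part (i), each such vector contributes
$ib\alpha_v\av{\sqrt k}+o(\sqrt K)$ to $\av{\cos(k\sqrt q-3\pi/4)I_v}$. Since
$\sum_{|v|^2=q}i\alpha_ve^{-ip\cdot v}=P_q$, we find
\begin{equation}
2\sqrt e\,\av g\ge b\av{\sqrt k}\;\overline{\textstyle\sum_qc_qP_q}-o(\sqrt K)
\ge\frac b2\sqrt K\;\overline{S^{1/2}}-o(\sqrt K).
\label{eqn:Riesz}
\end{equation}

Two points on a circle about the origin are determined by their sum unless the
sum is zero. This gives Zygmund's inequality
$\overline{P_q^4}\le3(\overline{P_q^2})^2$~\cite{rf:Zygmund}; the condition
$b\ge4r$ excludes further coincidences modulo $(0,b)$. By Minkowski's inequality
$\overline{S^2}\le3(\overline S)^2$, and by H\"older's inequality
\[
\overline{S^{1/2}}\ge\frac{(\overline S)^{3/2}}{(\overline{S^2})^{1/2}}
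\ge\Big(\frac13{\sum}'\alpha_u^2\Big)^{1/2}.
\]
The prime restricts the sum to square-free $|u|^2$. By the hexagonal symmetry, in
either the restricted or the full sum we may replace $\alpha_u^2$ by
$(1-|u|/r)_+^2/(4\pi|u|)$. In particular the full sum is $A_0{\cal D}/A^2$.

The restricted sum is at least a fixed fraction of the full one. For bounded $r$
the six shortest vectors already give such a fraction. For large $r$ both sums
are of order $r$, because square-free norms have positive density. To see this,
regard $\Lambda$ as the Eisenstein integers. If $\ell^2$ divides $|v|^2$ for a
prime $\ell$, then $v$ lies in one of at most three ideals of index $\ell^2$, and
there is only one for $\ell=2,3,5$. The excluded density is therefore at most
$\frac14+\frac19+\frac1{25}+\sum_{\ell\ge7}3/\ell^2<1$. Since $A_0/A$ is bounded
below, eqs.~(\ref{eqn:signal}) and (\ref{eqn:Riesz}) give the next theorem.

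\begin{theorem}
With reflectionless contacts, for every $R<R_c$ and every length,
\begin{equation}
\av g\ge(1-o(1))\,\frac b{\sqrt{8\pi}}\Big(1-\frac R{R_c}\Big)\av{\sqrt k}.
\label{eqn:floor}
\end{equation}
Moreover, there is an absolute constant $c_0>0$ such that, for all but countably
many $R<R_c$, for $b\ge2A/R$ and for all sufficiently large $K$,
\begin{equation}
\av g\ge c_0\,b\,\sqrt{{\cal D}K}.
\label{eqn:Einstein}
\end{equation}
\end{theorem}

In the dilute limit ${\cal D}$ is of order $1/R$, so eq.~(\ref{eqn:Einstein})
improves on eq.~(\ref{eqn:floor}) by a factor of order $R^{-1/2}$.

Real contacts could reflect the Bloch waves, so a finite sample needs a further
argument. On the same cylinder let the electrodes cover $x\le0$ and $x\ge W$,
with $W\ge12$. Take $\gamma_L=\sigma(-x)$ and $\gamma_R=\sigma(x-W)$, where
$\sigma$ is nondecreasing, zero for $x<0$, positive for $x\ge0$, at most $1$, and
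eventually constant. We call the contacts {\it soft-edged}, with edge height
$\gamma_0$, if
\[
\sigma(1)\le\gamma_0,\qquad\sigma(x+1)\le2\sigma(x)\quad(x\ge0).
\]
For example, $\sigma$ may rise from $K^{-1/2}$ to $1$ within $O(\ln K)$ cells.
The resolvent $G$ exists for real $k\ne0$ by the Fredholm alternative and unique
continuation.

Let $\vartheta(x)$ be a smooth step from $0$ to $1$ within $|x-W/2|<1$, and let
$J=i[H,\vartheta]$ be the current through it. Let $(\tau\psi)(x,y)=\psi(x+1,y)$.
The spectral density splits according to the reservoir of origin,
\[
\rho=\frac1\pi\im G=\rho_L+\rho_R,\qquad
\rho_{L,R}=\frac1\pi G\,\Gamma_{L,R}G^\dagger .
\]
The analogue of $I_{(1,0)}$ is $I=2\pi\Tr(J\tau\rho)$. We shall evaluate $I$ in
the middle of the sample and bound it at the contacts.

For the evaluation, write $G=\int_0^\infty e^{ikt}U(t)\,dt$. Here $U$ solves
$\ddot U+2\gamma\dot U+HU=0$ with $U(0)=0$ and $\dot U(0)=1$, and $\|U(t)\|\le t$.
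In $\av{e^{-ik}\rho}$ the weight of $U(t)$ is concentrated at $t=1$. For $t\le2$,
finite propagation speed shows that the kernel of $U$ near the step is the same
as without electrodes. After a smooth cutoff, the remaining times carry a weight
that is $O(K^{-\infty})$ in the Schwartz sense. Where $\gamma=0$, $H$ acts on
either argument of $U$ as $-\partial_t^2$. Integration by parts and elliptic
regularity therefore show that these times contribute a smooth kernel of size
$O(K^{-\infty})$.

Without electrodes, a Bloch wave of unit density per unit length carries the
current $\partial k_j^2/\partial p_x$, and $\tau$ multiplies it by $e^{ip_x}$.
So $I=I_{(1,0)}$ in that case. Thus $I$ obeys eq.~(\ref{eqn:signal}), uniformly
in $W$ and $\sigma$.

For the bound, let $\psi=G\,\Gamma_L^{1/2}e_j$, where $e_j$ runs over an
orthonormal basis. Since $\tau$ commutes with $H$, the Wronskian of $\psi$ and
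$\tau\psi$ changes only at the electrodes. Indeed, the equation for $\psi$ gives
\begin{align*}
(\psi,J\tau\psi)&=i(H\psi,\vartheta\tau\psi)-i(\vartheta\psi,H\tau\psi)\\
&=(\Gamma_R\psi,\tau\psi)+(\tau^{-1}\psi,\Gamma_R\psi).
\end{align*}
Let $\chi$ be the indicator of the two uncovered strips of unit length next to
the electrodes. The soft edge implies
\[
\|\Gamma_R^{1/2}\tau^{\pm1}\psi\|^2
\le2\|\Gamma_R^{1/2}\psi\|^2+2k\gamma_0\|\chi\psi\|^2 .
\]
Summed over $j$, the quantity $\|\Gamma_R^{1/2}\psi\|^2$ gives $g/4$, and
$\|\chi\psi\|^2$ gives at most $\pi\Tr\chi\rho\chi$. The same reasoning applies
to $\rho_R$, with $\vartheta-1$ in place of $\vartheta$. By the Schwarz
inequality,
\begin{equation}
|I|\le Cg+C\,(g\,k\gamma_0\Tr\chi\rho\chi)^{1/2}.
\label{eqn:edge}
\end{equation}

It remains to bound the density of states. For $\im k>0$ the inverse of $kG(k)$
is $H/k-k-2i\gamma$, so $kG(k)$ has positive imaginary part. Its Poisson
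representation at $iK$ and $2iK$ gives
\[
G(iK)-G(2iK)\ge\int_0^\infty\frac{6K^2k\,\rho(k)\,dk}{(k^2+K^2)(k^2+4K^2)}
\ge c\av\rho .
\]
The left side equals $G(iK)(3K^2+2K\gamma)G(2iK)$. These two resolvents have
positive kernels below the free ones. Hence $\chi G(iK)$ and $\chi G(2iK)$ have
Hilbert--Schmidt norms $O(1/K)$, and $\av{\Tr\chi\rho\chi}\le C$. Averaging
eq.~(\ref{eqn:edge}) now yields
$c\sqrt K\le\av g+(\av gK\gamma_0)^{1/2}$, and we arrive at the finite-size
result.

\begin{theorem}
Let $R<R_c$. For soft-edged contacts and large $K$, uniformly in $W\ge12$ and in
the profile $\sigma$,
\begin{equation}
\av g\ge c\,\min\big(\sqrt K,\,1/\gamma_0\big).
\end{equation}
\end{theorem}

Finally we consider ordinary lead wires. The sample is the part of the Lorentz
gas inside a hard-walled rectangle with $0<x<W$. It contains a corridor $0<y<d$,
with $d=d_{(1,0)}$, which is continued at both ends by wires of width $d$.
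Grazing waves are known to lose little in diaphragm lines and rough
wires~\cite{rf:Weinstein}. Here we must also control the waves that leave the
corridor and return.

Extend the lead mode
\[
\psi_m=\sqrt{\frac2{d\kappa_m}}\,e^{i\kappa_mx}\sin\frac{\pi my}d,\qquad
\kappa_m=\sqrt{k^2-(\pi m/d)^2},
\]
through the corridor, and set it to zero elsewhere. Then
$\eta_m=(-\nabla^2-k^2)\psi_m$ is a line source on the two sides of the corridor
inside the sample. Its density is
$\pm(\pi m/d)(2/d\kappa_m)^{1/2}e^{i\kappa_mx}$. Let $G$ now be the outgoing
resolvent, which exists for almost every $k$. The exact scattering state is
$\psi_m-G\eta_m$. By Green's formula, the squared outgoing amplitudes of
$G\eta_m$ add up to $\epsilon_m=\im(\eta_m,G\eta_m)$. Hence
$|t_{m,m}-1|^2\le\epsilon_m$, and for $N\ll K$
\begin{equation}
g\ge\sum_{N/2<m\le N}\big(\tfrac12-\epsilon_m\big).
\label{eqn:loss}
\end{equation}

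Let $\eta$ be a source on one side of the corridor, with density independent of
$k$ and of modulus at most $1$. We claim that
\begin{equation}
\av{\im(e^{ikx}\eta,Ge^{ikx}\eta)}\le CW/\sqrt K .
\label{eqn:wall}
\end{equation}
For $\im k>0$ put $\omega=e^{-ikx}Ge^{ikx}\eta$ and $Y(k)=(\eta,\omega)$. The
function $\omega$ decays in the leads because $\im\kappa_m>\im k$. It solves
$(H-2ik\partial_x)\omega=\eta$, and therefore
$\im(kY)=\im k\,\|\nabla\omega\|^2\ge0$. The Poisson representation at $iK$ now
bounds the left side of eq.~(\ref{eqn:wall}) by $C|Y(iK)|$.

At $k=iK$ the kernel of $(H+2K\partial_x)^{-1}$ is the Green function of a
Brownian motion with generator $\nabla^2-2K\partial_x$, killed at the hard
boundaries. So $|Y(iK)|\le WE$, where $E$ is the supremum over starting points of
the mean local time spent on that side, say $y=0$, before killing.

Start on this line. Within the time $t_0=2/K$, with probability tending to one,
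the motion passes the abscissa of a tangency point lying between one and two
units to its left. Its $y$ coordinate is independent of its $x$ coordinate. At
that moment it therefore lies in $(-2R,0)$ with probability tending to $1/2$.
Such a point is inside a disc or outside the walls. The motion is thus killed
within $t_0$ with probability at least $1/3$, having collected a mean local time
of at most $\sqrt{t_0/\pi}$. Restarting at the next visit to the line and summing
the geometric series gives $E\le3\sqrt{t_0/\pi}$. This proves
eq.~(\ref{eqn:wall}).

The source $\eta_m$ contains the extra factor $e^{-i\mu_mx}$, where
$\mu_m=k-\kappa_m$ depends on $k$. We remove this dependence by Gallagher's
large-sieve argument~\cite{rf:Gallagher}. Let $V(\mu)$ be the vector of outgoing
amplitudes produced by the density $e^{i(k-\mu)x}$ on one side. Since
$0<x<W$, eq.~(\ref{eqn:wall}) bounds both $\av{|V|^2}$ and $\av{|V'|^2}/W^2$ for
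each fixed $\mu$. Also
\[
|V(\mu_m)|^2\le2W\int_{\mu_m}^{\mu_m+1/W}\big(|V|^2+|V'|^2/W^2\big)\,d\mu .
\]
For $N/2<m\le N$ the $\mu_m$ are $cN/K$ apart and at most $CN^2/K$. If
$N\ge K/W$, these intervals have bounded overlap and lie in a fixed interval
$[0,CN^2/K]$. The squared density of $\eta_m$ is $O(N^2/K)$. Consequently
\[
\sum_{N/2<m\le N}\av{\epsilon_m}
\le C\,\frac{N^2}K\cdot W\cdot\frac{N^2}K\cdot\frac W{\sqrt K}
=C\,\frac{N^4W^2}{K^{5/2}} .
\]
Take $N$ to be the integer part of $\delta K^{5/6}W^{-2/3}$, with $\delta$ small
and fixed. The sum is then below $N/8$, and eq.~(\ref{eqn:loss}) gives
$\av g\ge N/8$. The conditions $N\ge K/W$ and $N\ge2$ fix the range of $W$.

\begin{theorem}
Let $R<R_c$, and let the lead wires continue a corridor as above. Then
\begin{equation}
\av g\ge c\,K^{5/6}W^{-2/3}\qquad\mbox{for}\quad C\sqrt K\le W\le cK^{5/4}.
\label{eqn:leads}
\end{equation}
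\end{theorem}

The corridors that cause anomalous diffusion thus affect quantum transport as
soon as $R/L<\sqrt3/4$. Between planar electrodes they produce regular
oscillations whose amplitudes determine ${\cal D}$. In long samples they keep the
conductance far above the classical scale $K/W$: by a factor of order
$(W/\sqrt K)^{1/3}$ or more with lead wires in the range (\ref{eqn:leads}), and
of order $W/\sqrt K$ or more with reflectionless or sufficiently soft contacts.

Our conductance estimates are energy-averaged lower bounds. We have not proved
matching upper bounds, estimated $C_{\rm rem}$, or obtained a length-independent
bound for abruptly attached wires. Faure's argument suggests a $\sqrt k$ plateau
for normal diffusion as well. An experiment meant to distinguish the two kinds of
diffusion should therefore look for the oscillations (\ref{eqn:greg}), whose
amplitude vanishes linearly as $R$ approaches $R_c$.

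\end{document}
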